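# Geodesically complete big bounce in all Bianchi types from projective invariant Nieh–Yan models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study metric-affine theories in which a dynamical Immirzi field is coupled to the projective invariant generalization of the Nieh–Yan term. The Bianchi I bounces known in this framework cross finite time singularities, and we show that the vacuum one also has a gradient instability. With dust and a varying Immirzi field, stability and subluminality single out the Holst member of the family. For that member we give an explicit potential such that every non-tilted solution, of every Bianchi type, is smooth, causally geodesically complete, of bounded curvature and bouncing, provided that it contains dust or a varying Immirzi field. The remaining solutions are those of General Relativity. There is no ghost, and all propagation speeds are real and at most that of light. In Bianchi I we obtain closed form solutions and prove that dust restores General Relativity at late times. In vacuum, past completeness holds for open sets of data without symmetry. We also obtain an open set of regular bounces for the topological Nieh–Yan term. The scalaron vanishes in the infinite past, which we show to be necessary for completeness in Bianchi I.

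## I. Introduction

General Relativity (GR) ties the connection to the metric, and predicts that homogeneous universes filled with ordinary matter begin in a singularity. In metric-affine gravity the connection is independent, and the dynamics can change at high density while the field equations stay of second order [1]. This setting also admits the Holst and Nieh–Yan (NY) terms [2,3], whose coefficient, the Immirzi parameter, can be promoted to a field [4,5]. Such models have isotropic bouncing solutions [6]. More recently they have been related to k-essence and applied to inflation [7,8].

Bombacigno, Boudet, Olmo and Montani [9] extended the NY term to geometries with nonmetricity. They found a projective invariant family, labelled by a parameter $\lambda$, which contains the Holst term ($\lambda=0$) and a topological term ($\lambda=1$). For $\lambda=1$ and a quadratic potential they obtained Bianchi I bounces by a semi-analytical study. Each of these either is geodesically incomplete or reaches an instant where the Hubble rate diverges, across which two solutions must be matched.

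Other approaches have different limitations. Barragán and Olmo [10] found that shear spoils the bounces of Palatini $f(R)$ gravity, and obtained regular Bianchi I bounces with matter by adding a Ricci-squared term. Mimetic limiting curvature resolves the Kasner singularity [11], but theories of that kind have a ghost or a gradient instability [12]. Stable complete bounces exist in and beyond Horndeski theory [13,14], where they are built around a chosen isotropic background. A conformal rescaling can also move a singularity to infinite distance. This has been examined in scalar-tensor cosmology [15] and in conformal gravity [16], where the factor is chosen for each solution.

We use this last idea within the family of Ref. [9], with a conformal factor fixed by the field equations. Two further known ingredients enter: stiff matter controls the anisotropy [17], and dust drives a scalar towards the minimum of its coupling function [18].

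Our main result concerns $\lambda=0$ with the potential (11). Consider any non-tilted solution of any Bianchi type I–IX, with or without radiation, in which dust is present or the Immirzi field is not constant. Then:

1. The solution is smooth for all cosmic times, and every timelike or null geodesic of the metric seen by matter is complete in both directions.
2. The Riemann tensor of that metric and the torsion are bounded in the comoving orthonormal frame.
3. The volume diverges in both time directions and attains a positive minimum.

No smallness of shear or spatial curvature is assumed, and the theory is hyperbolic, ghost-free and causal. We know of no earlier covariant model for which all these properties have been proved together.

Section II fixes the formalism, and Sec. III derives necessary conditions for a healthy bounce. The model is defined in Sec. IV, and its Bianchi I solutions are presented in Sec. V. The main result is proved in Sec. VI, where it is also extended to $\lambda=1$ and to inhomogeneous vacuum data. Section VII discusses its scope. We use the signature $(-,+,+,+)$ and set $8\pi G=1$. The letters $c,C$ denote positive constants that may depend on the solution.

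## II. Formalism and notation

We start from the action of Ref. [9],

$$
S=\frac12\int d^4x\sqrt{-g}\,\big[\phi R+\beta\,NY_{gen}-W(\phi,\beta)\big]+S_m[g],\qquad \phi>0, \tag{1}
$$

$$
NY_{gen}=\frac12\varepsilon^{\mu\nu\rho\sigma}\Big(\frac\lambda2T^\alpha{}_{\mu\nu}T_{\alpha\rho\sigma}+\lambda T^\alpha{}_{\mu\nu}Q_{\rho\sigma\alpha}-R_{\mu\nu\rho\sigma}\Big).
$$

Here $T$, $Q$ and $R$ are the torsion, nonmetricity and curvature of the independent connection. We call $\phi$ the scalaron and $\psi=\beta\phi^{\lambda-1}$ the Immirzi field, and we put $Z=\phi^{2\lambda}+(1-\lambda)^2\psi^2$.

The connection equation is solved in Sec. IV of Ref. [9]. A projective transformation removes the nonmetricity, and the torsion has only an axial part and a trace part,

$$
S_\mu=-\frac{6\phi^\lambda}{Z}\partial_\mu\psi,\qquad
T_\mu=\frac32\partial_\mu\ln\phi+\frac{3(1-\lambda)\psi}{2Z}\partial_\mu\psi. \tag{2}
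$$

Define the Einstein metric $\tilde g$ by $g=h^2\tilde g$, with $h=\phi^{-1/2}$. The effective action of Ref. [9] then reads

$$
S=\int d^4x\sqrt{-\tilde g}\,\Big[\frac12\tilde R-\frac Y2(\tilde\nabla\psi)^2-U\Big]+S_m[h^2\tilde g],\qquad Y=\frac3{2Z},\quad U=\frac W{2\phi^2}. \tag{3}
$$

We regard $Y$ and $U$ as functions of $h$ and $\psi$, and denote their partial derivatives by subscripts.

Matter consists of radiation and one dust component. Radiation is conformally invariant, and we write $\tilde\rho_R$ for its Einstein frame density. For dust of density $\rho$ and velocity $u^\mu$ we set $n=h^3\rho$ and $\tilde u^\mu=hu^\mu$. Its Lagrangian is then $-\sqrt{-\tilde g}\,hn$, and the dust and scalar equations are

$$
\tilde\nabla_\mu(n\tilde u^\mu)=0,\qquad \tilde u^\nu\tilde\nabla_\nu(h\tilde u_\mu)=-\partial_\mu h, \tag{4}
$$

$$
\tilde\nabla_\mu(Y\tilde\nabla^\mu\psi)=\tfrac12Y_\psi(\tilde\nabla\psi)^2+U_\psi, \tag{5}
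$$

$$
U_h+n+\tfrac12Y_h(\tilde\nabla\psi)^2=0. \tag{6}
$$

The last one is the structural equation, which fixes the scalaron algebraically.

A non-tilted Bianchi solution has

$$
\tilde g=-d\tau^2+\gamma_{ab}(\tau)\,\omega^a\omega^b,
$$

where the $\omega^a$ are left-invariant forms on a three-dimensional Lie group. The scalars depend only on $\tau$, and the fluids move orthogonally to the slices. The matrix $\gamma$ need not be diagonal. A dot means $d/d\tau$, and cosmic time is $t=\int h\,d\tau$.

We write $\tilde v=\sqrt{\det\gamma}$, so that the physical volume is $v=h^3\tilde v$. We also set $K=\frac12\gamma^{-1}\dot\gamma$, $\theta=\operatorname{tr}K=\dot{\tilde v}/\tilde v$ and $\sigma^2=\frac12|K-\theta/3|^2$, and we let $\mathcal R$ be the scalar curvature of $\gamma$. The total source is a perfect fluid with

$$
\tilde\rho=\tfrac12Y\dot\psi^2+U+hn+\tilde\rho_R,\qquad \tilde p=\tfrac12Y\dot\psi^2-U+\tfrac13\tilde\rho_R,
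$$

and the Einstein equations imply

$$
\frac{\theta^2}3=\tilde\rho+\sigma^2-\frac{\mathcal R}2, \tag{7}
$$

$$
\dot\theta=-\frac{\theta^2}3-2\sigma^2-\frac{\tilde\rho+3\tilde p}2,\qquad
\frac{\ddot{\tilde v}}{\tilde v}=\frac32(\tilde\rho-\tilde p)-\mathcal R. \tag{8}
$$

## III. The role of the parameter $\lambda$ and of the scalaron

### A. Propagation speeds

Consider short waves proportional to $e^{ik(z-c_s\tau)}$ in a comoving orthonormal frame of a homogeneous solution. The metric decouples at leading order in $k$, since (4)–(6) contain no second derivatives of $\tilde g$. Linearizing these equations gives

$$
\delta n=\frac n{hc_s^2}\,\delta h,\qquad Y(1-c_s^{-2})\,\delta\dot\psi=-Y_h\dot\psi\,\delta h,
$$

$$
\big(U_{hh}-\tfrac12Y_{hh}\dot\psi^2\big)\delta h+\delta n-Y_h\dot\psi\,\delta\dot\psi=0.
$$

The resulting dispersion relation is

$$
Dc_s^2(c_s^2-1)-\frac nh(c_s^2-1)-Bc_s^2=0, \tag{9}
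$$

where

$$
B=\frac{Y_h^2\dot\psi^2}Y,\qquad D=-U_{hh}+\tfrac12Y_{hh}\dot\psi^2-B.
$$

Suppose that $n>0$, $\dot\psi\ne0$ and $\lambda\neq0$, so that $B>0$. The left side of (9) is positive at $c_s^2=0$ and negative at $c_s^2=1$. Exactly one root therefore lies in $(0,1)$. The other is negative if $D<0$, exceeds one if $D>0$, and escapes to infinity as $D\to0$.

Thus, whatever the potential, dust and a varying Immirzi field can be free of both gradient instability and superluminality only if $\lambda=0$.

### B. Comparison with the quadratic model

The model of Ref. [9] has $Y=\frac32h^4$ and $U=(1-h^2)^2/8\alpha$, with $\alpha<0$. Its vacuum solutions satisfy $h^2\dot\psi^2=k_0^2/v^2$ and $h^2=1+\eta/v^2$, where $k_0$ is a constant and $\eta=6\alpha k_0^2<0$. Hence

$$
B=\frac{4\eta}{\alpha v^2},\qquad D=-\frac{v^2+4\eta}{\alpha v^2},\qquad c_s^2=1+\frac BD=\frac{v^2}{v^2+4\eta}. \tag{10}
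$$

The finite time singularity of Ref. [9], at $v^2=-4\eta$, is a pole of $c_s^2$. The bounce occurs at a smaller volume, where $c_s^2<0$ and short waves grow at a rate proportional to $k$. The bounded modes found in Ref. [9] obey a wave equation with unit speed. They describe test fields, and not the perturbations of $\psi$ itself.

### C. A necessary condition for completeness

Take a smooth diagonal Bianchi I solution, for any $\lambda$ and $W$, with matter or a varying Immirzi field. Then

$$
\tilde\rho+\tilde p=Y\dot\psi^2+hn+\tfrac43\tilde\rho_R
$$

is nonnegative and not identically zero. Since $\dot\theta=-3\sigma^2-\frac32(\tilde\rho+\tilde p)$, we may orient time so that $\theta>0$ at some instant. At that instant the product of two of the Einstein scale factors, say $\tilde a_2\tilde a_3$, is increasing.

We now apply Penrose's focusing argument [19] to light rays along the first axis. By the null energy condition, $\sqrt{\tilde a_2\tilde a_3}$ is a concave function of their $\tilde g$-affine parameter $\tilde s$. It is also positive, so $\tilde s$ is bounded below. The $g$-affine parameter is $\int d\tilde s/\phi$, and null completeness therefore requires $\liminf\phi=0$ in the past.

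This explains why the vacuum bounce of Ref. [9], on which $\phi>1$, has to meet a singularity.

## IV. A causal dynamical Immirzi model

Guided by these conditions, we set $\lambda=0$, so that $\psi=\beta/\phi$. As in Ref. [4], the Immirzi field has a canonical form,

$$
\chi=\sqrt{3/2}\,\big(\operatorname{arcsinh}\psi-\operatorname{arcsinh}\beta_0\big),\qquad Y\,d\psi^2=d\chi^2,
$$

where $\beta_0$ is any real constant. For arbitrary $\rho_c>0$ and $b>0$ we choose

$$
W(\phi,\beta)=-\rho_c\,\frac\phi m\big(1-m\sqrt\phi\big)^2,\qquad m=e^{b\chi^2}. \tag{11}
$$

This potential is real analytic for $\phi>0$, and it gives $U=-\rho_c(h-m)^2/2m$. With no symmetry assumption, the structural equation has the unique solution

$$
h=m\,(1+x),\qquad x\equiv n/\rho_c. \tag{12}
$$

Dust and the potential then combine into a fluid of energy density $m\rho_c(x+x^2/2)$ and pressure $m\rho_cx^2/2$. The Immirzi field obeys

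$$
\tilde\Box\chi=2b\chi\,m\rho_c\,(x+x^2/2). \tag{13}
$$

Equations (4) become the relativistic Euler equations with enthalpy $1+x$ and a source linear in $\partial\chi$. Their sound speed is

$$
c_s^2=\frac x{1+x}\in(0,1),
$$

in agreement with (9). The full system therefore has the principal part of GR with a canonical scalar and causal perfect fluids. It is hyperbolic and locally well posed whenever each fluid has positive density or is absent [20]. The dominant energy condition holds in the Einstein frame, and gravitational and Immirzi waves travel on the light cone. In particular, no solution has a ghost or a gradient instability.

The physical dust density obeys a universal bound,

$$
\rho=\frac{\rho_c\,x}{m^3(1+x)^3}\le\frac4{27}\rho_c. \tag{14}
$$

Two values of $x$ can give the same $\rho$. Both branches are included in what follows.

If $n=0$ and $\chi$ is constant, then $h$ is constant and we have a solution of GR in vacuum or with radiation. Such solutions belong to every model (1) that has a Minkowski vacuum with constant scalars, so they cannot be removed. We exclude them from now on.

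On a Bianchi background $n=\mu/\tilde v$ and $\tilde\rho_R=\mu_R/\tilde v^{4/3}$, with constants $\mu,\mu_R\geq0$, and

$$
\tilde\rho=\tfrac12\dot\chi^2+\frac{mn^2}{2\rho_c}+mn+\tilde\rho_R,\qquad
\tilde p=\tfrac12\dot\chi^2+\frac{mn^2}{2\rho_c}+\tfrac13\tilde\rho_R.
$$

Either $\mu>0$, or $\mu=0$ and (13) gives $\dot\chi=k_\chi/\tilde v$ with $k_\chi\ne0$. In both cases

$$
0\le\tilde p\le\tilde\rho,\qquad \tilde\rho\ge c/\tilde v^2. \tag{15}
$$

## V. Big bounce in Bianchi I cosmology

We first consider $g=-dt^2+\sum_ia_i^2(dx^i)^2$. Here $\mathcal R=0$, and the traceless part of $K$ scales as $1/\tilde v$, so that $\sigma=\Sigma/\tilde v$ with $\Sigma$ constant.

### A. Vacuum case

The Einstein metric is the Kasner solution with a free scalar. By (12),

$$
\chi=A\ln\tau+\chi_1,\qquad a_i=e^{b\chi^2}\tau^{p_i},\qquad \sum_ip_i=1,\qquad \sum_ip_i^2=1-A^2, \tag{16}
$$

with $0<\tau<\infty$. For every $A\neq0$, however small, the cosmic time $t=\int e^{b\chi^2}d\tau$ covers the whole real line. Since $\ln v=3b\chi^2+\ln\tau$, the volume has a single smooth minimum, at $\chi=-1/6bA$. This bounce is driven by the Immirzi field alone.

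### B. Radiation and dust

For dust with $\chi\equiv0$ and no radiation, (8) gives $\ddot{\tilde v}=3\mu/2$. Thus $\tilde v=\frac34\mu\tau(\tau+\tau_0)$, and $\tilde g$ has the Heckmann–Schücking form [21]. The physical solution is

$$
a_i\propto\Big[1+\frac4{3\rho_c\tau(\tau+\tau_0)}\Big]\tau^{p_i}(\tau+\tau_0)^{\frac23-p_i},\qquad
t=\tau+\frac4{3\rho_c\tau_0}\ln\frac\tau{\tau+\tau_0}, \tag{17}
$$

where $\sum p_i=1$ and the constraint (7) requires $\sum p_i^2=1-16/(9\rho_c\tau_0^2)$.

The value $\tau_0^2=8/3\rho_c$ gives the isotropic solution, and larger values give arbitrarily large shear. As $t\to-\infty$, the three Hubble rates tend to the negative constants $-\frac34\rho_c\tau_0(1-p_i)$. The volume is proportional to $(1+x)^3/x$. It bounces once, at $x=1/2$, where $\phi=4/9$ and (14) is saturated.

This solution has the Palatini form, yet it escapes the obstruction of Ref. [10]. That analysis requires the curvature $R$ of the connection to be monotonic in the density. Here $R=W_\phi$ has a turning point at $\phi=9/16$, where the Legendre transform $f(R)$ changes branch while the action (1) and its field equations stay regular.

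We now allow arbitrary $\chi$, shear and radiation, with $\mu>0$, and follow the solution to late times. Put $w=\sqrt{\tilde v}\,\dot\chi$, $\xi=\tilde v^{-1/3}$ and $M(\xi)=\mu+\mu^2\xi^3/2\rho_c$. With a prime denoting $d/d\ln\tilde v$, the equations become

$$
\chi'=\frac w\Theta,\qquad w'=-\frac w2-\frac{2b\chi mM}\Theta,\qquad \xi'=-\frac\xi3,
$$

$$
\Theta^2\equiv\tilde v\theta^2=3\big(\tfrac12w^2+mM+\mu_R\xi+\Sigma^2\xi^3\big)\ge3\mu.
$$

This autonomous system is smooth for $\xi\geq0$, and

$$
\Big[\tfrac12w^2+(m-1)M\Big]'=-\tfrac12w^2-\frac{\mu^2\xi^3}{2\rho_c}(m-1)\le0.
$$

Forward orbits are therefore bounded. By LaSalle's principle they approach the largest invariant subset of $\{\xi=w=0\}$, which is the point $\chi=0$. It follows that $h\to1$, $\dot h/h\theta\to0$ and $\Theta^2\to3\mu$. In terms of the mean Hubble rate $H$ of $g$,

$$
\phi\to1,\qquad \beta\to\beta_0,\qquad \sigma/\theta\to0,\qquad 3H^2/\rho\to1.
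$$

Every Bianchi I solution with dust thus isotropizes and approaches GR. The final value of the Immirzi parameter does not depend on the initial data.

## VI. Geodesic completeness and curvature bounds

We now treat an arbitrary Bianchi type, starting with some general estimates. All tensor norms refer to comoving orthonormal frames.

**Spatial geometry.** Let the symmetric matrix $\mathcal N$ and the vector $\mathcal A$ encode the structure constants in a $\gamma$-orthonormal frame. We show in Appendix A that

$$
\mathcal R\le0\ \ \text{(types I–VIII)},\qquad \mathcal R\le C\tilde v^{-2/3}\ \ \text{(type IX)}, \tag{18}
$$

$$
|\mathcal N|^2+|\mathcal A|^2\le C\big(|\mathcal R|+\|\gamma^{-1}\|\big), \tag{19}
$$

where $\|\gamma^{-1}\|$ is the matrix norm in the fixed basis $\omega^a$.

**Continuation.** Suppose that $\theta$ and $1/\tilde v$ are bounded on a finite interval of $\tau$. Then (7) and (18) bound $\sigma$ and $\tilde\rho$, hence $K$ and $\dot\chi$, and hence $\gamma$, $\gamma^{-1}$ and $\chi$. The solution therefore extends beyond the interval.

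**Curvature.** The Gauss and Codazzi equations give the components $\tilde R_{ijkl}$ and $\tilde R_{0ijk}$, and the Einstein equations then give $\tilde R_{0i0j}$. All of them are bounded by a constant times

$$
\mathcal M=|\mathrm{Ric}(\gamma)|+(|\mathcal N|+|\mathcal A|)|K|+|K|^2+\tilde\rho.
$$

With $\ell=\ln h$, the conformal transformation rule gives

$$
|\mathrm{Riem}(g)|\le Ch^{-2}\big(\mathcal M+|\ddot\ell|+\dot\ell^2\big). \tag{20}
$$

From (12) we have $\dot\ell=2b\chi\dot\chi-\theta x/(1+x)$. Differentiating again and using (8) and (13), we find

$$
|\ddot\ell|+\dot\ell^2\le C(1+\chi^2)\big(|K|^2+\tilde\rho\big).
$$

By (2), the squared norm of the torsion is at most $Ch^{-2}(\dot\chi^2+\dot\ell^2)$. Since $1+\chi^2\le Cm$, we obtain

$$
|\mathrm{Riem}(g)|+|S|^2+|T|^2\le\frac{C\,\mathcal M}{m(1+x)^2}. \tag{21}
$$

**Geodesics.** Let $P_a$ be the covariant spatial momentum of a causal geodesic of $g$, and put $|P|^2=\gamma^{ab}P_aP_b$. The geodesic Hamiltonian depends on the spatial variables only through $|P|^2$. Hence $|P|$ changes only through the explicit time dependence of $\gamma$. If $s$ is the affine parameter,

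$$
\frac{d|P|^2}{d\tau}=-2K(P,P),\qquad \frac{ds}{d\tau}=\frac{h^2}{\sqrt{|P|^2+\varepsilon h^2}}, \tag{22}
$$

where $\varepsilon=1$ for timelike geodesics and $\varepsilon=0$ for null ones. Homogeneous slices are complete, so each inextendible causal geodesic spans the whole interval of $\tau$.

**The two ends of a solution.** By (8) and (15), $\theta$ is strictly decreasing. We call an end of the maximal $\tau$ interval *collapsing* if $\tilde v$ eventually decreases towards it, and *expanding* otherwise.

In types I–VIII, (7) forbids $\theta=0$, so there is one end of each kind. In type IX an expanding end would last for an infinite time, by the continuation criterion. Lin and Wald proved that no Bianchi IX solution of the Einstein equations expands for an infinite time if the dominant energy condition holds and the average pressure is nonnegative [22]. By (15) their theorem applies to $\tilde g$, so both ends are collapsing.

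### A. Collapsing ends

Orient time so that the end lies in the past, with $\theta>0$. Equation (8) gives $d\theta^{-1}/d\tau\ge1/3$. The end therefore occurs at a finite time, which we set to $\tau=0$, and

$$
\theta\le3/\tau\quad\text{as long as }\theta>0. \tag{23}
$$

By (8), (15) and (18), $\ddot{\tilde v}\ge-C\tilde v^{1/3}$. Thus $\frac12\dot{\tilde v}^2+\frac34C\tilde v^{4/3}$ is nondecreasing, and near the end

$$
0<\dot{\tilde v}\le C. \tag{24}
$$

The continuation criterion now forces $\tilde v\to0$. Moreover, (7), (18) and (24) give

$$
|K|^2+\tilde\rho+|\mathcal R|\le C/\tilde v^2. \tag{25}
$$

For small $\tilde v$, the lower bound in (15) dominates any positive spatial curvature, so that

$$
\tilde\rho-\mathcal R/2\ge c/\tilde v^2\ge c'\theta^2.
$$

By (7), the ratio $3\sigma^2/\theta^2$ is then bounded away from one. The eigenvalues of $K$ obey $|K_i-\theta/3|\le2\sigma/\sqrt3$, and hence

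$$
K_i\le(1-\delta)\theta
$$

for some $\delta>0$. Integrating (22), and the same equation for a fixed covector, we get

$$
|P|\le C\tilde v^{-1+\delta},\qquad \|\gamma^{-1}\|\le C\tilde v^{-2+2\delta}. \tag{26}
$$

The tensor $\mathrm{Ric}(\gamma)$ is quadratic in $\mathcal N$ and $\mathcal A$. Equations (19), (25) and (26) therefore imply

$$
\mathcal M\le C/\tilde v^2. \tag{27}
$$

We claim that the conformal factor compensates this growth, namely

$$
h\ge\sqrt m\,(1+x)\ge c/\tilde v. \tag{28}
$$

With dust this is immediate, because $x=\mu/\rho_c\tilde v$. Without dust, $\chi$ is monotonic and (24) gives

$$
\Big|\frac{d\chi}{d\ln\tilde v}\Big|=\frac{|k_\chi|}{\dot{\tilde v}}\ge c.
$$

Then $|\chi|\ge c\ln(1/\tilde v)-C$, so $m=e^{b\chi^2}$ grows faster than any power of $1/\tilde v$. This proves (28).

Equations (21), (27) and (28) show that curvature and torsion are bounded. Next, (26) and (28) give $|P|\le Ch$. By (22) and (24), the affine length of every causal geodesic is then at least

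$$
c\int_0h\,d\tau\ \ge\ c'\int_0\frac{d\tilde v}{\tilde v}=\infty.
$$

Finally, $v=h^3\tilde v\ge c/\tilde v^2\to\infty$.

### B. Expanding ends

These occur only in types I–VIII. We keep the orientation above and consider $\tau\ge1$. Since $\mathcal R\le0$, (7) and (23) give

$$
\tilde\rho+\sigma^2+\tfrac12|\mathcal R|=\theta^2/3\le3/\tau^2, \tag{29}
$$

and the solution exists for all $\tau$. Following Rendall [23], we note that (29) implies $K_i\ge-\theta/3\ge-1/\tau$. Hence

$$
|P|\le C\tau,\qquad \|\gamma^{-1}\|\le C\tau^2.
$$

Since $h\ge1$, (22) gives $ds/d\tau\ge(1+|P|^2)^{-1/2}\ge c/\tau$. Causal geodesics are therefore complete.

For the curvature, (19) gives $|\mathcal N|\le C\tau$. In types I–VIII one also has (Appendix A)

$$
|\mathcal A|\le C|\mathcal R|^{1/2},\qquad |\mathrm{Ric}(\gamma)|\le C\big(|\mathcal R|+|\mathcal N|\,|\mathcal R|^{1/2}\big). \tag{30}
$$

Together with (29), this bounds $\mathcal M$, and (21) bounds curvature and torsion.

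Lastly, $\dot{\tilde v}^2\ge3\tilde v^2\tilde\rho\ge c$, so that $v\ge\tilde v\to\infty$.

We have shown that, at both ends of every solution, causal geodesics are complete, curvature and torsion are bounded, and $v$ diverges. The comoving worldlines are geodesics, so $t$ covers the real line, and $v$ attains a positive minimum. This proves the three statements of the Introduction.

### C. The topological case

The same argument removes the finite time singularities for $\lambda=1$, on an open set of data. As in Ref. [9], we take a potential that does not depend on $\beta$:

$$
W=-\rho_c\,\phi\,(1-\sqrt\phi)^2.
$$

Equation (5) integrates to $\dot\psi=k_0/h^4\tilde v$. With dust present, the structural equation becomes

$$
\Phi(h,x)\equiv h-1-x+\zeta x^2h^{-5}=0,\qquad \zeta=\frac{3k_0^2\rho_c}{\mu^2}.
$$

Assume $\zeta<1$. This condition places no restriction on shear, radiation or spatial curvature.

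For $1+x/2\le h\le1+x$ we have $h^5>5x/2$. The arithmetic-geometric mean inequality also gives $h^6\ge(3/2)^6x^2$. Therefore

$$
\Phi(1+x/2,x)<0\le\Phi(1+x,x),\qquad \Phi_h=1-5\zeta x^2h^{-6}>\tfrac12.
$$

For every $x>0$ this interval contains exactly one root $h(x)$. The root is smooth and tends to the GR value as $x\to0$, and we consider solutions on this branch. Implicit differentiation gives $|h_x|\le C$ and $|h_{xx}|\le Ch^{-5}$. Since $\dot x=-\theta x$, it follows that $|\ddot\ell|+\dot\ell^2\le C\mathcal M$.

On this branch $U=-\frac12\rho_c(h-1)^2$ and $xh\ge(h-1)^2$. Hence $0\le\tilde p\le\tilde\rho$ and $\tilde\rho\ge\rho_cx^2/4$, which is (15). Equation (20) gives $|\mathrm{Riem}(g)|\le C\mathcal M/(1+x)^2$, and we have $h\ge\max(1,c/\tilde v)$.

Subsections A and B use nothing else about the model. These solutions are thus complete bounces of bounded curvature, in every Bianchi type.

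In (9) one finds $D=\rho_c\Phi_h>0$, so both squared speeds are finite and positive at all times. If $k_0\ne0$, one of them exceeds one, as Sec. III A requires.

### D. Inhomogeneous perturbations

We return to the model (11) in vacuum, where $\tilde R_{\mu\nu}=\partial_\mu\chi\,\partial_\nu\chi$ and $\tilde\Box\chi=0$ exactly. Take a solution (16) on $\mathbb T^3$ with all $p_i>0$. Consider constant mean curvature data at $\tau=1$ that satisfy the constraints and are sufficiently close to its data in a high Sobolev norm. No symmetry is assumed.

We use the stability theorem of Fournodavlos, Rodnianski and Speck [24]. It states that the past development is $(0,1]\times\mathbb T^3$, with $\tilde g=-N^2d\tau^2+\gamma$. In an adapted orthonormal frame $(e_0,e_I)$, and for some $r<1$, its estimates give

$$
|N-1|\le\tfrac12,\qquad |K|\le\frac C\tau,\qquad |\tau e_0\chi-A|\le\frac{|A|}2,\qquad |e_I\chi|+|e_IN|\le C\tau^{-r}. \tag{31}
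$$

They also bound the frame, the connection coefficients, $K$, $\partial\chi$ and their first spatial derivatives by fixed powers of $1/\tau$.

For small $\tau$, (31) implies that $|\chi|\ge c\ln(1/\tau)$ uniformly in space, and that $\chi$ and $e_0\chi$ have opposite signs. Thus $h=e^{b\chi^2}$ exceeds every power of $1/\tau$. The Gauss, Codazzi and field equations bound $\mathrm{Riem}(\tilde g)$ and $\tilde\nabla\tilde\nabla\chi$ by such a power. Hence $\mathrm{Riem}(g)\to0$ uniformly as $\tau\to0$.

Let $E$ and $\mathbf p$ be the energy and momentum of a future-directed causal $g$-geodesic, as measured by the observers normal to the slices. The geodesic equation gives

$$
h\frac{dE}{ds}=-K(\mathbf p,\mathbf p)-(e_0\ell)\,|\mathbf p|^2-E\,\mathbf p^Ie_I(\ell+\ln N).
$$

Here $-e_0\ell\ge c|\chi|/\tau$, while $|e_I\ell|\le C|\chi|\tau^{-r}$. For small $\tau$, the right side is therefore positive whenever $|\mathbf p|\ge E/2$, and $E$ then decreases towards the past. If instead $|\mathbf p|<E/2$, the geodesic is timelike and $E<2/\sqrt3$.

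So $E$ is bounded in the past, and the affine length $\int_0 hN\,d\tau/E$ diverges. All these inhomogeneous solutions are past causally geodesically complete.

## VII. Conclusion

The finite time singularities of Ref. [9] can be removed within the same family of projective invariant actions. With the potential (11), every non-tilted Bianchi solution that is not already a solution of GR is a complete bounce of bounded curvature, and the field equations are hyperbolic and causal. For the topological NY term, completeness and bounded curvature hold on an open set of data, at the price of one superluminal mode.

These results have definite limits. As in Ref. [9], completeness refers to the metric $g$ to which matter couples. The Einstein metric, which sets the affine parameter of gravitons in the sense of Ref. [13], remains incomplete, and the effective Planck mass $\sqrt\phi$ vanishes in the infinite past. Section III C shows that no action of the form (1) can keep it bounded away from zero on a complete Bianchi I bounce. In type IX, and in vacuum type I, it vanishes in the infinite future too. Our treatment is classical, and we have not estimated the strong coupling scale in this regime, as Ref. [14] does for Horndeski models.

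Like the cosmological model of Ref. [9], ours is defined by the scalar-tensor action (1), and not by a single-valued function $F(R,NY_{gen})$. Tilted fluids, and global completeness with inhomogeneous dust, remain open.

## Appendix A

Write $\gamma=L^{\mathsf T}L$ with $\det L=\tilde v$, and let $\bar{\mathcal N}$ be the constant symmetric matrix of structure constants in the basis $\omega^a$. In the orthonormal frame, $\mathcal N=L\bar{\mathcal N}L^{\mathsf T}/\tilde v$. Its eigenvalues $\nu_i$ therefore satisfy

$$
\nu_1\nu_2\nu_3=\frac{\det\bar{\mathcal N}}{\tilde v},\qquad
\sum_{i<j}\nu_i\nu_j=\operatorname{tr}\big(\gamma^{-1}\operatorname{adj}\bar{\mathcal N}\big). \tag{A1}
$$

The standard curvature formulas [25] give

$$
\mathcal R=\sum_{i<j}\nu_i\nu_j-\frac12\sum_i\nu_i^2-6|\mathcal A|^2. \tag{A2}
$$

They also show that the traceless part of $\mathrm{Ric}(\gamma)$ is the traceless part of $\operatorname{diag}[\nu_i(\nu_i-\nu_j-\nu_k)]$, with $i,j,k$ distinct, plus a term bilinear in $\mathcal N$ and $\mathcal A$. Equations (A1) and (A2) give (19) at once.

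In type IX, $\mathcal A=0$ and we may take all $\nu_i>0$. Schur's inequality for the numbers $\nu_i^{2/3}$, followed by the arithmetic-geometric mean inequality, gives

$$
\sum_i\nu_i^2+3(\nu_1\nu_2\nu_3)^{2/3}\ge2\sum_{i<j}\nu_i\nu_j.
$$

Hence $\mathcal R\le\frac32(\nu_1\nu_2\nu_3)^{2/3}=C\tilde v^{-2/3}$.

In the other types the eigenvalues do not all have the same strict sign. After relabelling them and, if needed, reversing the orientation, we have $\nu_1,\nu_2\ge0\ge\nu_3$. Then

$$
-\mathcal R=\tfrac12(\nu_1-\nu_2)^2+\tfrac12\nu_3^2+|\nu_3|(\nu_1+\nu_2)+6|\mathcal A|^2\ \geq0,
$$

which completes the proof of (18). It also bounds $|\nu_1-\nu_2|$, $|\nu_3|$ and $|\mathcal A|$ by $C|\mathcal R|^{1/2}$. Each product $\nu_i(\nu_i-\nu_j-\nu_k)$ has one factor of this size and one bounded by $C|\mathcal N|$. This proves (30).

## References

[1] G. J. Olmo, Int. J. Mod. Phys. D **20**, 413 (2011).

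[2] S. Holst, Phys. Rev. D **53**, 5966 (1996).

[3] H. T. Nieh and M. L. Yan, J. Math. Phys. **23**, 373 (1982).

[4] V. Taveras and N. Yunes, Phys. Rev. D **78**, 064070 (2008).

[5] G. Calcagni and S. Mercuri, Phys. Rev. D **79**, 084004 (2009).

[6] F. Bombacigno and G. Montani, arXiv:1809.07563.

[7] M. He, M. Hong and K. Mukaida, arXiv:2402.05358.

[8] I. Andrei, C. Dioguardi, D. Iosifidis, L. Järv, A. Racioppi and M. Saal, arXiv:2608.07386.

[9] F. Bombacigno, S. Boudet, G. J. Olmo and G. Montani, Phys. Rev. D **103**, 124031 (2021), arXiv:2105.06870; see also arXiv:2111.03338.

[10] C. Barragán and G. J. Olmo, Phys. Rev. D **82**, 084015 (2010), arXiv:1005.4136.

[11] A. H. Chamseddine and V. Mukhanov, JCAP **03** (2017) 009.

[12] H. Firouzjahi, M. A. Gorji and S. A. Hosseini Mansoori, JCAP **07** (2017) 031.

[13] P. Creminelli, D. Pirtskhalava, L. Santoni and E. Trincherini, JCAP **11** (2016) 047, arXiv:1610.04207.

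[14] Y. Ageeva, P. Petrov and V. Rubakov, arXiv:2104.13412.

[15] N. Kaloper and K. A. Olive, Phys. Rev. D **57**, 811 (1998), arXiv:hep-th/9708008.

[16] L. Modesto and L. Rachwał, arXiv:1605.04173; see also *Taming singularities and chaos in conformal gravity*, arXiv:2511.00585.

[17] V. A. Belinskii and I. M. Khalatnikov, Sov. Phys. JETP **36**, 591 (1973); J. D. Barrow, Nature **272**, 211 (1978).

[18] T. Damour and K. Nordtvedt, Phys. Rev. Lett. **70**, 2217 (1993).

[19] R. Penrose, Phys. Rev. Lett. **14**, 57 (1965). For anisotropic cosmologies see also S. Garcia-Saenz, J. Hua and A. M. Sherif, arXiv:2608.06852.

[20] Y. Choquet-Bruhat, *General Relativity and the Einstein Equations* (Oxford University Press, 2009).

[21] O. Heckmann and E. Schücking, in *Gravitation: An Introduction to Current Research*, edited by L. Witten (Wiley, 1962).

[22] X.-F. Lin and R. M. Wald, Phys. Rev. D **41**, 2444 (1990).

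[23] A. D. Rendall, Math. Proc. Cambridge Philos. Soc. **118**, 511 (1995).

[24] G. Fournodavlos, I. Rodnianski and J. Speck, J. Amer. Math. Soc. **36**, 827 (2023), arXiv:2012.05888.

[25] G. F. R. Ellis and M. A. H. MacCallum, Commun. Math. Phys. **12**, 108 (1969); *Dynamical Systems in Cosmology*, edited by J. Wainwright and G. F. R. Ellis (Cambridge University Press, 1997), Chap. 1.
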